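\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Smoothable Frobenius algebras and\\ generically semisimple Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every tangent algebra of a generically semisimple Frobenius manifold is a smoothable
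Frobenius algebra. We decide whether the converse holds.
It holds in embedding dimension two: by quantizing a pair of plane curves, we realize every
local Frobenius algebra with two generators on a generically semisimple analytic Frobenius
manifold. This manifold has an Euler field if the two relations are weighted homogeneous and
reduced. The converse fails in general: for $r\geq 7$, a general zero-dimensional complete
intersection of embedding dimension $r$ is not the tangent algebra of any generically
semisimple F-manifold, even a formal one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Frobenius manifolds and their tangent algebras}
Each tangent space of a Frobenius manifold \cite{Du} is a commutative Frobenius algebra.
The manifold is called generically semisimple if this algebra is isomorphic to $\C^n$ at a
general point. At special points the algebra acquires nilpotent elements.
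Let us call a finite dimensional $\C$-algebra \emph{realizable} if it is the tangent algebra at
some point of a generically semisimple Frobenius manifold.
In this paper an Euler field is regarded as an additional structure, and is not part of the
definition of a Frobenius manifold.

The basic realizable algebras are the Jacobi algebras of isolated hypersurface singularities.
This follows from the theory of primitive forms of K.~Saito and M.~Saito \cite{KS,MS,He}.
Conversely, Hertling proved that an irreducible generically semisimple germ with smooth spectral
cover is, as an F-manifold, the unfolding space of such a singularity
(\cite[Theorem 5.6]{He}, \cite[Theorem 2.7]{HMT}).
Any other local algebra therefore requires a singular spectral cover, and much less is known in
that case. Givental's work on singular Lagrangian varieties \cite{Gi} yields families of
F-manifolds, and Basalaev and Hertling \cite{BH} classified most of the germs of dimension three.
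See \cite{DH} for the difficulties in passing from an F-manifold to a Frobenius manifold.

There is an evident necessary condition. A realizable algebra is \emph{smoothable}, that is,
it is a flat limit of semisimple algebras.
All Frobenius algebras of dimension at most $13$ are smoothable, while some of dimension $14$
are not (see \cite{CJN}). All complete intersections are smoothable.
No other obstruction seems to have been known, which leaves the following question.

\begin{problem}\label{problem}
Is every smoothable Frobenius algebra realizable?
Is this true at least for complete intersections?
\end{problem}

Manin \cite[\S\S 1.5--1.7]{Ma} describes a form of mirror symmetry which attaches an unfolding
space to a variety whose cohomology ring is a Jacobi algebra, and he asks what can be done when
the ring is not a Jacobi algebra. Problem \ref{problem} is one precise form of that question
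(the formulation is ours). It asks whether there is always a substitute for the unfolding space.
We show that the answer is positive for algebras with two generators, and negative in general.

\subsection{Realization theorem for algebras with two generators}
A local algebra with one generator is the Jacobi algebra of a singularity of type $A$.
A local Frobenius algebra of embedding dimension two has the form $\C[[y_1,y_2]]/(f,g)$, and in
general it is not a Jacobi algebra (Example \ref{examples}). Our first result is the following.

\begin{theorem}[Theorem \ref{realization}]\label{intro 1}
Every local Frobenius algebra of embedding dimension two, together with its bilinear form,
is the tangent algebra at the origin of a germ of a generically semisimple analytic Frobenius
manifold.

If $f$ and $g$ are weighted homogeneous and have no multiple factors, then the germ can be chosen
to have an Euler field which vanishes at the origin and induces the given grading up to scale.
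\end{theorem}

The proof has three steps.
\begin{description}
\item[Step 1.] We embed the product of the plane curves $\{f=0\}$ and $\{g=0\}$ in $T^*\C^2$ as a
reduced Lagrangian surface. Its fiber over the origin of $\C^2$ is the given algebra.
\item[Step 2.] We quantize this surface with the Moyal product. A Grothendieck residue gives a flat
pairing on the resulting module.
\item[Step 3.] We normalize the module, and unfold it from $\C^2$ to a Frobenius manifold.
\end{description}
Products of plane curves are standard examples of singular Lagrangian varieties.
The product of one plane curve and a smooth factor already occurs for the Frobenius manifolds of
Coxeter groups \cite{Gi,He}. Step 3 uses known techniques: Birkhoff factorization as in
\cite{Bar,Gu}, and the unfolding method of Hertling and Manin \cite{HM2}.

\subsection{Obstruction theorem for complete intersections}
Our second result answers both questions of Problem \ref{problem} in the negative.
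It uses neither the metric nor convergence. We therefore state it for formal F-manifolds in the
sense of \cite{HM1}, which include the formal germs of all Frobenius manifolds.

\begin{theorem}[Theorem \ref{obstruction}, Corollary \ref{negative}]\label{intro 2}
Let $r\geq 7$, and let $A$ be the quotient of $\C[[y_1,\dots,y_r]]$ by $r$ power series of order
two whose quadratic parts are general.
If a formal F-manifold has tangent algebra $A$, then its tangent algebra at the geometric generic
point has a local factor of dimension at least $\frac12\dim A$.
In particular, $A$ is smoothable and is not realizable.
\end{theorem}

The starting point is the theorem of Hertling, Manin and Teleman \cite{HMT} that the ideal of the
spectral cover is closed under the Poisson bracket. We restrict this ideal to the directions of
the $r$ generators of $A$, and we bring it to a normal form which exhibits a multiple component.

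Two questions are not decided here. Problem \ref{problem} remains open in each of the embedding
dimensions $3,4,5,6$. We also do not determine exactly which algebras with two generators can be
realized with an Euler field.

\section{Construction of Frobenius manifolds from Higgs data}
In this section we prepare the two general tools needed for Step 3.
We include the proofs, because we need the statements in the absence of an Euler field.

\subsection{Higgs data and their unfoldings}
\subsubsection{Definitions}
\begin{definition}[\cite{Du}]
A {\bf Frobenius manifold} is a complex manifold $M$ with a flat holomorphic metric $\eta$ and a
holomorphic commutative associative product $\circ$ on its tangent bundle, subject to the
following conditions. There is a flat unit field, $\eta(X\circ Y,Z)=\eta(X,Y\circ Z)$, and the
covariant derivative of $\circ$ is symmetric.
An {\bf Euler field} of charge $d$ is a vector field $E$ with
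$\mathrm{Lie}_E(\circ)=\circ$ and $\mathrm{Lie}_E(\eta)=(2-d)\eta$.
\end{definition}

\begin{definition}
A {\bf Higgs datum} $(V,\eta,C)$ on $(\C^m,0)$ consists of a finite dimensional vector space $V$,
a non-degenerate symmetric form $\eta$ on $V$, and a holomorphic $\mathrm{End}(V)$-valued form
$C=\sum_iC_i\,dt_i$ such that
\begin{equation}\label{higgs}
[C_i,C_j]=0,\qquad \partial_{t_i}C_j=\partial_{t_j}C_i,\qquad \eta(C_ia,b)=\eta(a,C_ib).
\end{equation}
A vector $\zeta\in V$ is {\bf admissible} if the vectors $C_i(0)\zeta$ are linearly independent and
$\zeta$ generates $V$ under the operators $C_i(0)$.
\end{definition}

An admissible vector determines an embedding $\psi:(\C^m,0)\to(V,0)$ by $d\psi=C\zeta$.
We call $(V,\eta,C,\zeta)$ \emph{homogeneous of charge $d$} if there are numbers $w_i$ and a
diagonalizable $Q\in\mathrm{End}(V)$ such that $Q\zeta=0$,
$\eta(Qa,b)+\eta(a,Qb)=d\cdot\eta(a,b)$, and
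\begin{equation}\label{homogeneous}
C_i(\lambda^{w_1}t_1,\dots,\lambda^{w_m}t_m)=\lambda^{1-w_i}\,\lambda^{-Q}C_i(t)\lambda^{Q}
\end{equation}
for $\lambda$ near $1$.

\subsubsection{The unfolding}
The next proposition is a variant of \cite[Theorems 2.5 and 4.5]{HM2}, and the proof is that of
Hertling and Manin. We arrange it as in \cite[\S 2.2]{Sh}, by prescribing an extension of $\psi$.

\begin{proposition}\label{unfolding}
Let $(V,\eta,C)$ be a Higgs datum with an admissible vector $\zeta$.
There is a unique Frobenius structure on $(V,0)$, with constant metric $\eta$ and unit $\zeta$, such
that the product with $\partial_{t_i}\psi$ at the point $\psi(t)$ equals $C_i(t)$.
In the homogeneous case, $E(v)=(1-Q)v$ is an Euler field of charge $d$.
\end{proposition}
\begin{proof}
A Frobenius structure on $(V,0)$ with metric $\eta$ and unit $\zeta$ is the same as a Higgs datum
$(V,\eta,\widetilde C)$ on $(V,0)$ with $\widetilde C_X\zeta=X$ for all $X$.
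The correspondence is $X\circ Y=\widetilde C_XY=\widetilde C_X\widetilde C_Y\zeta$.
Extend $\psi$ to an isomorphism $(\C^m\times\C^l,0)\to(V,0)$, still denoted by $\psi$.
We have to show that $C$ extends uniquely to a Higgs datum with $C\zeta=d\psi$.
It suffices to add one variable $s$ at a time.

Choose monomials $G_\alpha$ in $C_1,\dots,C_m$ such that the vectors $G_\alpha\zeta$ form a basis
of $V$ at the origin. For arbitrary matrices $C_i$ close to $C_i(0)$, put
\[
K(t,s,C_1,\dots,C_m):=\sum_\alpha g_\alpha G_\alpha,
\]
where the scalars $g_\alpha$ are determined by $K\zeta=\partial_s\psi$.
This is a holomorphic function of all its arguments.
An endomorphism commuting with operators for which $\zeta$ is cyclic is determined by its value on
$\zeta$. Hence any extension satisfies
\begin{equation}\label{CK}
C_s=K(t,s,C_1,\dots,C_m),\qquad \partial_sC_i=\partial_{t_i}C_s .
\end{equation}
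By the Cauchy--Kovalevskaya theorem, (\ref{CK}) has a unique holomorphic solution with the given
values at $s=0$. This proves uniqueness.

For this solution, the $s$-derivatives of $\partial_{t_i}C_j-\partial_{t_j}C_i$ and of
$C_i\zeta-\partial_{t_i}\psi$ vanish. Thus both expressions are zero.
Suppose that $C_1,\dots,C_m$ commute and are $\eta$-symmetric modulo $s^k$, as is the case for $k=1$.
Then, modulo $s^k$, the operator $C_s$ is symmetric and commutes with them.
So $\partial_sC_i$ is symmetric modulo $s^k$, and
\[
\partial_s[C_i,C_j]=[\partial_{t_i}C_s,C_j]+[C_i,\partial_{t_j}C_s]
\equiv[C_s,\partial_{t_j}C_i-\partial_{t_i}C_j]=0 \pmod{s^k}.
\]
Induction on $k$ gives (\ref{higgs}) for the extension.

In the homogeneous case put $h:=\lambda^{1-Q}$. Then (\ref{homogeneous}) gives
$\psi(\lambda^wt)=h\psi(t)$. It follows that
$\lambda^{-1}\lambda^Q(h^*\widetilde C)\lambda^{-Q}$ has all the properties which characterize
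$\widetilde C$, so it equals $\widetilde C$. This means $h^*(\circ)=\lambda\cdot\circ$.
We also have $h^*\eta=\lambda^{2-d}\eta$. Differentiating at $\lambda=1$ gives the last assertion.
\end{proof}

\subsection{Gevrey TP-structures}
Put $\mathcal{O}:=\C[[t_1,\dots,t_m,z]]$. For a series $x$ in $z$, we write $\overline{x}$ for the
result of the substitution $z\mapsto-z$.
Let $\mathcal{G}\subset\mathcal{O}$ be the set of series $\sum_kx_k(t)z^k$ such that all $x_k$ are
holomorphic on a common neighborhood of $0$ and satisfy $|x_k|\leq K^{k+1}k!$ there, for some $K$.
It is a union of Banach algebras with norms $\sum_k\sup|x_k|\,\sigma^k/k!$.
An element vanishing at $t=z=0$ has arbitrarily small norm when $\sigma$ and the neighborhood are
small. Therefore inverses of invertible matrices, and square roots of matrices congruent to $1$
modulo $(t,z)$, can be taken within $\mathcal{G}$.

\begin{definition}\label{def TP}
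A {\bf TP-structure} is a free $\mathcal{O}$-module $H$ of finite rank, with commuting additive
operators $Y_1,\dots,Y_m$ and a pairing $S:H\times H\to\mathcal{O}$, such that $S$ is
$\mathcal{O}$-linear in the second argument, $S$ is non-degenerate modulo $(t,z)$, and
\begin{gather*}
Y_i(\varphi u)=\varphi Y_iu+z(\partial_{t_i}\varphi)u\qquad(\varphi\in\mathcal{O}),\\
S(v,u)=\overline{S(u,v)},\qquad z\partial_{t_i}S(u,v)=S(u,Y_iv)-S(Y_iu,v).
\end{gather*}
In a basis we write $Y_i=z\partial_{t_i}+B_i$. The basis is called {\bf Gevrey} if the matrices $B_i$
and the Gram matrix of $S$ have entries in $\mathcal{G}$.
\end{definition}

\begin{proposition}\label{normal frame}
Suppose that a TP-structure of rank $n$ has a Gevrey basis. Then it has a basis, congruent to the
given one modulo $(t,z)$, in which $S$ is a constant matrix $\eta$ and
$Y_i=z\partial_{t_i}+C_i(t)$ with $C_i$ convergent and independent of $z$.
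The triple $(\C^n,\eta,C)$ is a Higgs datum.
\end{proposition}
\begin{proof}
Let $S(t,z)$ be the Gram matrix, $\eta:=S(0,0)$, and $U(z):=\eta^{-1}S(0,z)$.
We have $\overline{U}^{\,T}\eta=\eta U$, and the same identity holds for $U^{-1/2}$.
After changing the basis by $U^{-1/2}$, we may therefore assume $S(0,z)=\eta$.
The basis is still Gevrey.

Since the $Y_i$ commute, there is a unique matrix $\Phi$ over $\C((z))[[t]]$ with
$z\partial_{t_i}\Phi+B_i\Phi=0$ and $\Phi|_{t=0}=1$.
By induction on the degree in $t$, it factors uniquely as $\Phi=X\Psi$, where $X$ has entries in
$\mathcal{O}$, the matrix $\Psi-1$ has entries in $z^{-1}\C[z^{-1}][[t]]$, and $X=\Psi=1$ at $t=0$.
Change the basis by $X$. The new connection matrices are
\begin{equation}\label{gauge}
C_i=X^{-1}(z\partial_{t_i}X+B_iX)=-z(\partial_{t_i}\Psi)\Psi^{-1}.
\end{equation}
The first expression has no negative powers of $z$ and the second has no positive powers.
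So $C_i$ is independent of $z$.
The pairing of two sections killed by all $Y_i$ is independent of $t$. Hence the new Gram matrix $S'$
satisfies $\overline{\Psi}^{\,T}S'\Psi=\eta$, and comparing powers of $z$ gives $S'=\eta$.
The equations (\ref{higgs}) now follow from Definition \ref{def TP}.

Write $X=\sum_kX_k(t)z^k$. By (\ref{gauge}), $C_i=X_0^{-1}(B_i|_{z=0})X_0$.
It remains to prove the following.

\begin{claim}\label{convergence}
The series $X_0(t)$ converges.
\end{claim}
\begin{proof}[Proof of Claim $\ref{convergence}$]
Restrict to a line $t=s\tau$ with $|\tau_i|\leq1$. Put $\sum_i\tau_iB_i=\sum_jB^{(j)}(s)z^j$.
Then (\ref{gauge}) reads
\begin{equation}\label{recursion}
\partial_sX_k=X_{k+1}X_0^{-1}B^{(0)}X_0-B^{(0)}X_{k+1}-\sum_{j=1}^{k+1}B^{(j)}X_{k+1-j}.
\end{equation}
For a matrix series in $s$, let $\|\cdot\|$ be the series of the operator norms of its coefficients.
Let $\ll$ denote coefficientwise majorization.
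Since the basis is Gevrey, there is a convergent series $b(s,\xi)$, independent of $\tau$, which
majorizes both $\|B^{(0)}\|$ and $\sum_{j\geq1}\|B^{(j)}\|\xi^{j-1}/(j-1)!$.
Put $x:=\sum_k\|X_k\|\xi^k/k!$. Then $x(0,\xi)=1$, $\|X_0\|\ll x$ and $\|X_0^{-1}\|\ll(2-x)^{-1}$.
Using $(j-1)!\,(k+1-j)!\leq k!$, we obtain from (\ref{recursion})
\[
\partial_sx\ll\frac{2b}{2-x}\,\partial_\xi x+bx .
\]
By induction on the degree in $s$, the series $x$ is majorized by the solution of the corresponding
equation with initial value $1$. That solution converges by the Cauchy--Kovalevskaya theorem, and it
does not depend on $\tau$. So the homogeneous parts of $X_0$ grow at most exponentially on the unit
polydisc.
\end{proof}
This completes the proof of the proposition.
\end{proof}

\section{Realization of algebras with two generators}
In this section we prove Theorem \ref{intro 1} by applying Propositions \ref{unfolding} and
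\ref{normal frame} to a TP-structure attached to two plane curves.

\subsection{Statement of the realization theorem}
We write the bilinear form of a Frobenius algebra $A$ as $\tr(ab)$, where $\tr:A\to\C$ is linear.

\begin{theorem}[Realization theorem]\label{realization}
Let $(A,\tr)$ be a local Frobenius algebra of embedding dimension two.
\begin{enumerate}
\item[$1.$] There is a germ $(M,0)$ of a generically semisimple Frobenius manifold whose tangent
Frobenius algebra at $0$ is $(A,\tr)$.
\item[$2.$] Suppose that $A=\C[y_1,y_2]/(f,g)$, where $f$ and $g$ have no multiple factors and are
homogeneous for positive weights $q_1,q_2$. Normalize the weights by $q_1+q_2=1$, and suppose that
$\tr$ is homogeneous. Then $(M,0)$ can be chosen to have an Euler field of charge
$\deg f+\deg g-1$, which is given in flat coordinates by $1-Q$. Here $Q$ is the grading operator
of $A$.
\end{enumerate}
\end{theorem}
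The proof is given in \S\ref{proof realization}. Since products of realizable algebras are
realizable, we obtain the following.

\begin{corollary}
A Frobenius algebra is realizable if all its local factors have embedding dimension at most two. \qed
\end{corollary}

\subsection{Quantization of two plane curves}
\subsubsection{Settings}\label{settings}
A Gorenstein ideal of codimension two is a complete intersection \cite[Corollary 21.20]{Ei}.
Thus $A=\C[[y]]/(f,g)$, where $y=(y_1,y_2)$ and $f,g$ are polynomials in $(y)^2$.
We use the following standard facts about the Grothendieck residue
$\Res:\C[[y]][1/fg]\to\C$ (see \cite[Chapter 5]{GH}).
\begin{itemize}
\item The number $\Res(h/f^ag^b)$ depends on a finite jet of $h$. For convergent $h$, it is the
integral of $(2\pi\sqrt{-1})^{-2}h\,dy_1\wedge dy_2/f^ag^b$ over a small cycle
$\Gamma=\{|f|=|g|=\epsilon\}$.
\item $\Res$ vanishes on $\C[[y]][1/f]$, on $\C[[y]][1/g]$, and on partial derivatives.
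\item The form $\Res(ab/fg)$ is non-degenerate on $A$.
\end{itemize}
By Bertini's theorem, a general member of the pencil spanned by $f$ and $g$ has an isolated
singularity at $0$. We may therefore assume that $f$ and $g$ are reduced.
Two Frobenius forms on $A$ differ by a unit. After multiplying $f$ by a polynomial which is a unit
at $0$, we may also assume that $\tr(a)=\Res(a/fg)$.
In the situation of Theorem \ref{realization}.2, we keep the given $f$ and $g$, up to a constant factor.

In $R:=\C[[y_1,y_2,t_1,t_2]]$, put
\[
F:=f(y_1+t_2,\ y_2-t_1),\qquad G:=g(y_1-t_2,\ y_2+t_1).
\]

\begin{lemma}\label{reduced}
The ring $R/(F,G)$ is reduced, and its quotient by $(t_1,t_2)$ is $A$.
\end{lemma}
\begin{proof}
The second assertion is clear. The four linear forms appearing in $F$ and $G$ are coordinates.
In these coordinates, $R/(F,G)$ is the ring of the product of two reduced plane curves.
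It is a complete intersection of dimension two whose singular locus has dimension at most one.
Hence it is reduced.
\end{proof}

\subsubsection{The module and its pairing}
On $\mathcal{B}:=\C[[y]][1/fg][[t_1,t_2,z]]$ we consider the Moyal product
\[
u\star v:=\mathrm{mult}\circ\exp\Big(\frac z2\,\Pi\Big)(u\otimes v),\qquad
\Pi:=\sum_{i=1}^2\big(\partial_{y_i}\otimes\partial_{t_i}-\partial_{t_i}\otimes\partial_{y_i}\big).
\]
It is associative, and $\overline{u\star v}=\overline{v}\star\overline{u}$.
The subspaces $\mathcal{D}:=R[[z]]$, $\mathcal{B}_f:=\C[[y]][1/f][[t,z]]$ and
$\mathcal{B}_g:=\C[[y]][1/g][[t,z]]$ are subalgebras.
We extend the residue coefficientwise to $\Res:\mathcal{B}\to\mathcal{O}$.
It vanishes on $\mathcal{B}_f+\mathcal{B}_g$.
For $\varphi\in\mathcal{O}$, both $\varphi\star u$ and $u\star\varphi$ differ from $\varphi u$ by
$y$-derivatives. We also have $y_i\star u-u\star y_i=z\partial_{t_i}u$. Therefore
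\begin{equation}\label{res rules}
\begin{gathered}
\Res(\varphi\star u)=\Res(u\star\varphi)=\varphi\Res(u),\\
\Res(y_i\star u-u\star y_i)=z\partial_{t_i}\Res(u).
\end{gathered}
\end{equation}

We have $F_{t_1}=-F_{y_2}$, $F_{t_2}=F_{y_1}$, $G_{t_1}=G_{y_2}$ and $G_{t_2}=-G_{y_1}$.
These relations give $\Pi(F\otimes G)=0$, and hence
\[
F\star G=FG=G\star F.
\]
The element $F$ is invertible in $\mathcal{B}_f/z\mathcal{B}_f$, so it has a $\star$-inverse in
$\mathcal{B}_f$. Likewise $G$ has a $\star$-inverse in $\mathcal{B}_g$.
Let $\rho\in\mathcal{B}$ be the $\star$-inverse of $FG$. Then
\begin{equation}\label{rho}
\overline{\rho}=\rho,\qquad F\star\rho=\rho\star F\in\mathcal{B}_g,\qquad
G\star\rho=\rho\star G\in\mathcal{B}_f .
\end{equation}
We define
\[
H:=\mathcal{D}/(\mathcal{D}\star F+\mathcal{D}\star G),\qquad Y_iu:=y_i\star u,\qquad
S(u,v):=\Res(v\star\rho\star\overline{u}).
\]
The ring $\mathcal{O}$ acts on $H$ by left $\star$-multiplication.
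Fix monomials $e_1,\dots,e_n$ in $y$ which form a basis of $A$.

\begin{proposition}\label{TP}
The triple $(H,Y,S)$ is a TP-structure with basis $e_1,\dots,e_n$.
We have $H/zH=R/(F,G)$, where $Y_i$ acts as multiplication by $y_i$.
The form induced by $S$ on $H/(t,z)H=A$ is $\tr(ab)$.
\end{proposition}
\begin{proof}
By (\ref{rho}), $S(u,v)$ vanishes when $u$ or $v$ lies in $\mathcal{D}\star F+\mathcal{D}\star G$.
So $S$ is defined on $H$. The identity
$\overline{v\star\rho\star\overline{u}}=u\star\rho\star\overline{v}$ gives its symmetry.
The rules (\ref{res rules}) give its linearity and its compatibility with $Y_i$.
The $Y_i$ commute and satisfy the Leibniz rule by the definition of $\star$.
The descriptions of the two quotients are clear, because $\rho\equiv1/fg$ modulo $(t,z)$.

By Nakayama's lemma for complete modules, the $e_\alpha$ generate $R/(F,G)$ over $\C[[t]]$.
Hence any element of $\mathcal{D}$ is congruent modulo $z$ to an element
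$\sum_\alpha\varphi_\alpha\star e_\alpha+u\star F+v\star G$ with $\varphi_\alpha\in\C[[t]]$.
Iterating, we see that the $e_\alpha$ generate $H$ over $\mathcal{O}$.
They are independent, since their Gram matrix is invertible modulo $(t,z)$.
\end{proof}

\subsubsection{The Gevrey estimate}
The estimate for $\rho$ in the next proof is a simple case of the inversion theorem for analytic
symbols of Boutet de Monvel and Kr\'ee \cite{BK}.

\begin{lemma}\label{gevrey}
The basis $e_1,\dots,e_n$ is Gevrey.
\end{lemma}
\begin{proof}
Put $P:=FG$ and $\rho=\sum_k\rho_kz^k$. Since $P$ is a polynomial, we have
$P\star u=Pu+\sum_{j=1}^Jz^jL_ju$ for some $J$. Here $L_j$ is a combination of partial derivatives of
order $j$ with polynomial coefficients. Thus
\[
\rho_0=P^{-1},\qquad \rho_k=-\sum_{1\leq j\leq\min(k,J)}P^{-1}L_j\rho_{k-j}.
\]
Take a bounded open neighborhood $\Omega$ of $\Gamma\times\{0\}$ in $\C^4$ such that $P$ has no zero
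on its closure. Each $\rho_k$ is holomorphic on $\Omega$. For $p\in\Omega$, let $\delta(p)$ be the
distance to $\partial\Omega$ in the maximum norm. We show that, for large $K$,
\begin{equation}\label{nagumo}
|\rho_k(p)|\leq K^{k+1}\big(k/\delta(p)\big)^k\qquad(p\in\Omega).
\end{equation}
For $k=0$ this means $|\rho_0|\leq K$.
Assume (\ref{nagumo}) for smaller indices. On the polydisc of radius $j\delta(p)/k$ about $p$, we have
$\delta\geq(k-j)\delta(p)/k$, and hence $|\rho_{k-j}|\leq K^{k-j+1}(k/\delta(p))^{k-j}$.
Cauchy's inequality gives $|P^{-1}L_j\rho_{k-j}(p)|\leq K_0K^{k}(k/\delta(p))^k$, where $K_0$
depends only on $P$ and $\Omega$. So (\ref{nagumo}) holds as soon as
$K\geq\max(1,JK_0,\sup_\Omega|P^{-1}|)$.

The $\star$-product with a polynomial is a differential operator of finite order.
Using $k^k\leq e^kk!$ and integrating over $\Gamma$, we find that $S(e_\alpha,e_\beta)$ and
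$S(e_\alpha,Y_ie_\beta)$ belong to $\mathcal{G}$. The matrix $B_i$ is the product of the inverse of the
first of these matrices with the second. So its entries are in $\mathcal{G}$ as well.
\end{proof}

\subsection{A proof of the realization theorem}\label{proof realization}
\begin{proof}[Proof of Theorem $\ref{realization}$]
By Proposition \ref{TP}, Lemma \ref{gevrey} and Proposition \ref{normal frame}, we obtain a Higgs
datum $(A,\eta,C)$ on $(\C^2,0)$. Here $\eta(a,b)=\tr(ab)$, and $C_i(0)$ is multiplication by $y_i$.
The vector $\zeta=1$ is admissible, because $y_1$ and $y_2$ are minimal generators of $A$.
Proposition \ref{unfolding} gives a Frobenius structure on $M:=(A,0)$, whose tangent Frobenius
algebra at $0$ is $(A,\tr)$.

Since $\zeta$ is cyclic, the pull-back of the tangent algebra by $\psi$ is isomorphic to the algebra
generated by $C_1$ and $C_2$. Over $\C[[t]]$, this algebra is $R/(F,G)$ by Proposition \ref{TP}.
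It is reduced by Lemma \ref{reduced}, so the discriminant of its trace form is not zero.
Hence the discriminant of the trace form of the tangent algebra is not identically zero on $M$.
This proves the first assertion.

For the second assertion, put $\deg y_i=q_i$, $\deg t_i=1-q_i$ and $\deg z=1$.
The product $\star$ preserves degrees. Since $q_1+q_2=1$, we have $\deg t_2=\deg y_1$ and
$\deg t_1=\deg y_2$. So $F$ and $G$ are homogeneous.
The residue is non-zero only in $y$-degree $-1$. Therefore $S(e_\alpha,e_\beta)$ has degree
$\deg e_\alpha+\deg e_\beta-d$, where $d=\deg f+\deg g-1$.
The $(\alpha,\beta)$-entry of $B_i$ has degree $q_i+\deg e_\beta-\deg e_\alpha$.
The matrices $U^{-1/2}$, $\Phi$ and $X$ in the proof of Proposition \ref{normal frame} are uniquely
determined by these data, so their $(\alpha,\beta)$-entries have degree $\deg e_\beta-\deg e_\alpha$.
Thus (\ref{homogeneous}) holds with $w_i=1-q_i$, and Proposition \ref{unfolding} provides the Euler
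field.
\end{proof}

\begin{example}\label{examples}{\rm
\begin{enumerate}
\item The cohomology ring of the variety of complete flags in $\C^3$ is given by
$f=y_1^2+y_1y_2+y_2^2$ and $g=y_1y_2(y_1+y_2)$. It is not a Jacobi algebra.
Indeed, the only singularity whose Jacobi algebra has Hilbert function $(1,2,2,1)$ is $E_6$, and its
quadratic relation is a square. Theorem \ref{realization} realizes this ring on a six-dimensional
generically semisimple Frobenius manifold with an Euler field of charge $3/2$.
\item Any two coprime binary forms of the same degree $e\geq2$ can be replaced by reduced members of
their pencil, so Theorem \ref{realization}.2 applies. For $e\geq4$ these algebras have $2e-5$ moduli.
The Jacobi algebras among them come from binary forms of degree $e+1$, and have only $e-2$ moduli.
\end{enumerate}}
\end{example}

\section{Obstruction for complete intersections}
In this section we prove Theorem \ref{intro 2}. In \S\ref{involutive} we pass from an F-manifold to an
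involutive ideal in $2r$ variables. In \S\ref{normal form} we normalize this ideal under two
conditions on the quadratic parts of the relations. In \S\ref{genericity} we verify the conditions for
general quadrics.

From now on $y=(y_1,\dots,y_r)$, $t=(t_1,\dots,t_r)$ and $R:=\C[[t,y]]$. We put $\ft:=(t)$, $\fy:=(y)$,
$\fm:=\ft+\fy$, and we abbreviate $\partial_{y_i}$ to $\partial_i$. The Poisson bracket is
\[
\{u,v\}:=\sum_i(\partial_iu\,\partial_{t_i}v-\partial_{t_i}u\,\partial_iv).
\]
An ideal $I$ is called involutive if $\{I,I\}\subset I$.

\subsection{Statement of the obstruction theorem}
Let $f_1,\dots,f_r$ be a regular sequence of quadratic forms in $y$, and let $W$ be their linear span.
Put $\mathcal{E}:=\sum_jy_j\partial_j$. We consider the equations
\begin{equation}\label{linear}
X_lf_k-X_kf_l\in W\qquad(1\leq k<l\leq r)
\end{equation}
for linear vector fields $X_1,\dots,X_r$. For any symmetric matrix $(\beta_{ij})$ and any constants
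$c_l$, they have the solution
\begin{equation}\label{obvious}
X_l=\sum_{i,j}\beta_{ij}(\partial_if_l)\partial_j+c_l\mathcal{E}.
\end{equation}

\begin{definition}
We say that $(f_1,\dots,f_r)$ satisfies
\begin{itemize}
\item the {\bf rank condition} {\rm (RC)} if $\dim vW\geq3$ for every non-zero constant vector field $v$;
\item the {\bf linear condition} {\rm (LC)} if every solution of $(\ref{linear})$ has the form
$(\ref{obvious})$.
\end{itemize}
\end{definition}
Both conditions depend only on $W$.

\begin{theorem}[Obstruction theorem]\label{obstruction}
Let $A=\C[[y]]/(\widetilde f_1,\dots,\widetilde f_r)$, where $\widetilde f_k\equiv f_k$ modulo $(y)^3$
and $(f_1,\dots,f_r)$ satisfies {\rm (RC)} and {\rm (LC)}.
Let $M$ be a formal F-manifold with tangent algebra $A$ at the origin.
Then the tangent algebra of $M$ at the geometric generic point has a local factor of dimension at
least $2^{r-1}$.
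\end{theorem}

\begin{proposition}\label{general}
For $r\geq7$, the conditions {\rm (RC)} and {\rm (LC)} hold on a non-empty Zariski open set of
$r$-tuples of quadratic forms.
\end{proposition}

These are proved in \S\ref{normal form} and \S\ref{genericity} respectively.
They have the following consequence.

\begin{corollary}\label{negative}
For every $r\geq7$ there are smoothable graded Frobenius algebras of embedding dimension $r$ and
dimension $2^r$ which are not realizable.
\end{corollary}
\begin{proof}
Take $A=\C[y]/(f_1,\dots,f_r)$ with general quadratic forms $f_k$. It is a complete intersection, hence
a Frobenius algebra. It is the fiber over $0$ of the finite flat map $f:\C^r\to\C^r$, whose general
fiber is reduced. So it is smoothable. Every Frobenius manifold is an F-manifold \cite{HM1}, and
Theorem \ref{obstruction} shows that $A$ is not realizable.
\end{proof}

\subsection{F-manifolds and involutive ideals}\label{involutive}
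Let $M$ be a formal manifold with $\mathcal{O}_M=\C[[t_1,\dots,t_n]]$, and suppose that its tangent
module $\Theta_M$ has a commutative associative product with unit.
Let $J$ be the kernel of the algebra homomorphism
$\mathcal{O}_M[y_1,\dots,y_n]\to\Theta_M$ given by $y_i\mapsto\partial_{t_i}$.
By \cite[Theorem 2.5]{HMT}, $M$ is an F-manifold if and only if $\{J,J\}\subset J$.
This is the only property of F-manifolds that we use.

\begin{lemma}\label{restriction}
Let $M$ and $A$ be as in Theorem $\ref{obstruction}$, and let $0\neq\delta\in\mathcal{O}_M$.
There are an $r$-dimensional formal submanifold $B$ with $\delta|_B\neq0$, and an involutive ideal
$I=(F_1,\dots,F_r)\subset R$ with $F_k\equiv\widetilde f_k$ modulo $\ft$, such that
$R/I\simeq\Theta_M|_B$ as algebras over $\mathcal{O}_B=\C[[t]]$.
\end{lemma}
\begin{proof}
Choose coordinates such that the values of $\partial_{t_1},\dots,\partial_{t_r}$ at the origin are the
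generators $y_1,\dots,y_r$ of $A$. After substitutions $t_j\mapsto t_j+t_1^{N_j}$ for $j\geq2$, with
suitable $N_j\geq2$, we may also assume that $\delta$ does not vanish on the $t_1$-axis.
Put $B:=\{t_{r+1}=\dots=t_n=0\}$.

The subring $P:=\mathcal{O}_M[y_1,\dots,y_r]$ is closed under the bracket, so $J\cap P$ is involutive.
By Nakayama's lemma, $P/(J\cap P)=\Theta_M$. The functions $t_{r+1},\dots,t_n$ have zero bracket with
$P$. Hence the image of $J\cap P$ in $\mathcal{O}_B[y]$ is an involutive ideal, with quotient
$\Theta_M|_B$. Let $I$ be the ideal that it generates in $R$. This ideal is again involutive.
As the $y_i$ are nilpotent in $A$, we have $R/I=\Theta_M|_B$.
This module is free over $\C[[t]]$, so $I/\ft I=(\widetilde f_1,\dots,\widetilde f_r)$.
Any lifts $F_k\in I$ of the $\widetilde f_k$ therefore generate $I$.
\end{proof}

\subsection{A normal form for the involutive ideal}\label{normal form}
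\subsubsection{The linearized equations}
\begin{lemma}\label{constant}
Assume {\rm (RC)}.
\begin{enumerate}
\item[$(a)$] The solutions $(\ref{obvious})$ form a vector space of dimension $r(r+1)/2+r$.
\item[$(b)$] Assume also {\rm (LC)}. If constant vector fields $v_1,\dots,v_r$ satisfy $v_lf_k=v_kf_l$
for all $k,l$, then they are all zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the fields (\ref{obvious}) are equal to $y_1v_l$, for some constant fields $v_l$.
Put $w_j:=\sum_i\beta_{ij}\partial_i$. Comparing the coefficients of $\partial_j$, we find
$w_jW\subset\C y_1+\C y_j$. So $\beta=0$ by (RC). Then $c_l\mathcal{E}=y_1v_l$, which forces $c_l=0$ and
$v_l=0$. The case $v_l=0$ of this argument proves $(a)$.
In $(b)$, the fields $y_1v_l$ solve (\ref{linear}), so the argument applies by (LC).
\end{proof}

In the rest of \S\ref{normal form} we assume (RC) and (LC). We put $\theta:=\sum_it_iy_i$.

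\begin{lemma}\label{step}
Let $N\geq1$. Let $(F_1,\dots,F_r)\subset R$ be an involutive ideal such that
$F_k\equiv\widetilde f_k$ modulo $\ft$ and $F_k\in\fy^2+\ft^N$.
Then there are a form $h(t)$ of degree $N+1$ and constants $c_k$ such that
\[
F_k\big(t,\,y-\mathrm{grad}\,h(t)\big)\equiv c_k\theta\pmod{\fy^2+\ft^{N+1}}.
\]
If $N\geq2$, then all $c_k$ are zero.
\end{lemma}
\begin{proof}
Write $F_k\equiv F_k'+\varphi_k^0+\varphi_k^1$ modulo $\ft^{N+1}$. Here $F_k'\in\fy^2$, and
$\varphi_k^j$ is homogeneous of degree $N$ in $t$ and of degree $j$ in $y$.
Put $\varphi_k:=\varphi_k^0+\varphi_k^1$. We have $\{\fy^2,\fy^2\}\subset\fy^3$ and
$\{\varphi_k,\varphi_l\}\in\ft^{2N-1}\subset\ft^N$. Hence
\begin{equation}\label{bracket}
\{F_k,F_l\}\equiv\sum_j\big(\partial_j\widetilde f_k\,\partial_{t_j}\varphi_l
-\partial_j\widetilde f_l\,\partial_{t_j}\varphi_k\big)\pmod{\fy^3+\ft^N}.
\end{equation}
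By involutivity, the left side is congruent to $\sum_ja_j(t)F_j'$ for some $a_j\in\C[[t]]$.
The right side is homogeneous of degree $N-1$ in $t$, and the $f_j$ are linearly independent.
So all $a_j$ lie in $\ft^{N-1}$. It follows that, modulo $\fy^3$, the right side of (\ref{bracket})
belongs to $\C[t]\otimes W$.

First consider its part of degree one in $y$, which must vanish.
For each value of $t$, Lemma \ref{constant}$(b)$ applies to
$v_l=\sum_j(\partial_{t_j}\varphi_l^0)\partial_j$. Hence $\varphi_l^0=0$.
The part of degree two in $y$ then says that the fields $X_l=\sum_j(\partial_{t_j}\varphi_l)\partial_j$
solve (\ref{linear}). We apply (LC) to the coefficient of each monomial in $t$, and get
\begin{equation}\label{derivative}
\partial_{t_j}\varphi_l=\sum_i\beta_{ij}(t)\,\partial_if_l+c_l(t)\,y_j .
\end{equation}
Here $\beta_{ij}=\beta_{ji}$ and $c_l$ are forms of degree $N-1$.
For $j\neq m$, the equality of mixed partial derivatives gives
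\[
\sum_i(\partial_{t_m}\beta_{ij}-\partial_{t_j}\beta_{im})\,\partial_if_l
=(\partial_{t_j}c_l)\,y_m-(\partial_{t_m}c_l)\,y_j\qquad(1\leq l\leq r).
\]
For fixed $t$, the right sides lie in the plane $\C y_j+\C y_m$. By (RC), we get
$\partial_{t_m}\beta_{ij}=\partial_{t_j}\beta_{im}$. So the right sides vanish, and the $c_l$ are
constant. In particular, they are zero if $N\geq2$.
The tensor $\partial_{t_m}\beta_{ij}$ is totally symmetric, so
$\beta_{ij}=\partial_{t_i}\partial_{t_j}h$ for a form $h$ of degree $N+1$.
Now (\ref{derivative}) gives $\varphi_l=\sum_i\partial_{t_i}h\,\partial_if_l+c_l\theta$.
Modulo $\fy^2+\ft^{N+1}$, the substitution in the statement subtracts the first sum from $F_l$.
\end{proof}

\subsubsection{A proof of the obstruction theorem}
\begin{proposition}\label{multiple}
Let $I=(F_1,\dots,F_r)\subset R$ be an involutive ideal with $F_k\equiv\widetilde f_k$ modulo $\ft$.
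After an automorphism of $R$, the ideal $I$ is generated by $r-1$ elements of $\fy^2$ and one element
of $\fy$.
\end{proposition}
\begin{proof}
The substitutions $y\mapsto y-\mathrm{grad}\,h(t)$ of Lemma \ref{step} preserve the bracket and are the
identity modulo $\ft$. Apply that lemma with $N=1$.
If all $c_k$ vanish, we can apply it successively for $N=2,3,\dots$.
The substitutions converge $\ft$-adically, and in the limit $I\subset\fy^2$.

Otherwise, after a linear change of the $F_k$ and of the $f_k$, we have
$(c_1,\dots,c_r)=(0,\dots,0,1)$. Then all $F_k$ lie in $\fm^2$, and their quadratic parts are
\[
P_k=f_k+s_k(t)\quad(k<r),\qquad P_r=f_r+\theta+s_r(t),
\]
for some quadratic forms $s_k$.

\begin{claim}\label{quadratic}
All $s_k$ are zero.
\end{claim}
\begin{proof}[Proof of Claim $\ref{quadratic}$]
Since $I$ is involutive, $\{P_k,P_l\}$ is a linear combination of $P_1,\dots,P_r$.
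Its coefficients can be read off from the part of degree two in $y$.
This gives $\{P_k,P_l\}=0$ and $\{P_k,P_r\}=2P_k$ for $k,l<r$.
None of these brackets has a term bilinear in $t$ and $y$. Hence $\{f_k,s_l\}=\{f_l,s_k\}$ for all
$k,l\leq r$. Apply Lemma \ref{constant}$(b)$ to $v_l=\sum_j(\partial_{t_j}s_l)\partial_j$, for each
value of $t$.
\end{proof}

The linear substitution $t_i\mapsto t_i-\frac12\partial_if_r$ preserves the bracket. After it, we have
$P_r=\theta$, and $P_k=f_k$ for $k<r$.
Give the $y_i$ weight $1$ and the $t_i$ weight $-1$. The derivation $D_0:=\{\,\cdot\,,\theta\}$ multiplies
each monomial by its weight. We put $F_r$ in Birkhoff normal form. That is, we apply successive
automorphisms $\exp\{\,\cdot\,,\chi_j\}$, with $\chi_j$ homogeneous of degree $j=3,4,\dots$, to remove
all the terms of $F_r$ of non-zero weight. The quadratic parts do not change.

Now $D_1:=\{\,\cdot\,,F_r-\theta\}$ commutes with $D_0$ and raises the $\fm$-adic order.
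So, on each $R/\fm^j$, the operator $D_0$ is the semisimple part of $D_0+D_1=\{\,\cdot\,,F_r\}$.
The latter operator preserves $I$. Hence $D_0$ preserves the image of $I$ in $R/\fm^j$ for every $j$.
Since $I$ is closed, it contains the weight components of all its elements.

For $k<r$, let $F_k''$ be the component of $F_k$ of weight two. It has the same quadratic part as $F_k$.
The map $I/\fm I\to\fm^2/\fm^3$ is injective, because the $P_k$ are linearly independent.
By Nakayama's lemma, $F_1'',\dots,F_{r-1}'',F_r$ generate $I$.
A series of weight two lies in $\fy^2$, and a series of weight zero without constant term lies in $\fy$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{obstruction}$]
Suppose that all the local factors have dimension less than $2^{r-1}$.
Take $X\in\Theta_M$ which has distinct eigenvalues on distinct factors.
The characteristic polynomial of $X\circ$ has no root of multiplicity at least $2^{r-1}$.
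This is a Zariski open condition on its coefficients, so it holds wherever some non-zero
$\delta\in\mathcal{O}_M$ is invertible. Take $B$ and $I$ as in Lemma \ref{restriction} for this $\delta$.

By Proposition \ref{multiple}, there is a prime ideal $\mathfrak{p}\supset I$ of height $r$ such that $I$
is generated by $r-1$ elements of $\mathfrak{p}^2$ and one element of $\mathfrak{p}$.
As $I$ has height $r$, these elements form a system of parameters of the regular local ring
$R_\mathfrak{p}$. The length of $(R/I)_\mathfrak{p}$ is at least the product of their orders, and hence
at least $2^{r-1}$.
Since $R/I$ is finite and free over $\mathcal{O}_B$, its minimal prime $\mathfrak{p}$ lies over the
generic point of $B$. At that point, $X\circ$ therefore has an eigenvalue of multiplicity at least
$2^{r-1}$. This contradicts $\delta|_B\neq0$.
\end{proof}

\begin{remark}{\rm
The second case in the proof of Proposition \ref{multiple} does occur.
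The ideal $(f_1,\dots,f_{r-1},f_r+\theta)$ is involutive, and its multiplicity along $\fy$ is exactly
$2^{r-1}$.}
\end{remark}

\subsection{The two conditions for general quadrics}\label{genericity}
\begin{proof}[Proof of Proposition $\ref{general}$]
A general $r$-tuple is a regular sequence. For a fixed $v\neq0$, the map
$(f_1,\dots,f_r)\mapsto(vf_1,\dots,vf_r)$ is a linear surjection onto the space of $r\times r$ matrices.
Matrices of rank at most two have codimension $(r-2)^2$, and $v$ varies in $\mathbb{P}^{r-1}$.
Since $(r-2)^2>r-1$, the condition (RC) holds on a non-empty open set.

The dimension of the solution space of (\ref{linear}) is upper semicontinuous on the set of linearly
independent $r$-tuples. By Lemma \ref{constant}$(a)$, it suffices to find one such tuple for which this
dimension is at most $r(r+1)/2+r$. We take the indices in $\mathbb{Z}/r$ and put
\[
f_k:=y_k^2-\epsilon\gamma_k,\qquad \gamma_k:=y_{k-1}y_{k+2}+y_{k-3}y_{k-2}.
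\]
Let $\gamma_k^{ij}$ be the coefficient of $y_iy_j$ in $\gamma_k$.

We identify the quadratic forms modulo $W$ with the span of the monomials $y_iy_j$, $i\neq j$, by
$y_k^2\mapsto\epsilon\gamma_k$. Then (\ref{linear}) becomes
$(\Delta_0+\epsilon\Delta_1+\epsilon^2\Delta_2)X=0$ for certain linear maps $\Delta_j$.
The solutions over $\C[[\epsilon]]$ form a direct summand, whose rank is the dimension of the solution
space for general $\epsilon$. Their reductions modulo $\epsilon$ lie in
\[
Z:=\{X\mid\Delta_0X=0,\ \Delta_1X\in\mathrm{Im}\,\Delta_0\}.
\]
So it is enough to prove $\dim Z\leq r(r+1)/2+r$.

Write $X_l=\sum_kX_{lk}\partial_k$. The equation $\Delta_0X=0$ says that each
$y_kX_{lk}-y_lX_{kl}$ is a linear combination of the squares of the variables. Its solutions are
\[
X_{lk}=a_{lk}y_k+\beta_{kl}y_l\quad(k\neq l),\qquad X_{ll}=\sum_{i\neq l}b_{li}y_i+\beta_{ll}y_l ,
\]
where $\beta$ is symmetric. Let $i,j,k,l$ be distinct. The monomial $y_iy_j$ does not appear in the
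$(k,l)$-component of any element of $\mathrm{Im}\,\Delta_0$. For $X\in Z$, its coefficient in the
$(k,l)$-component of $\Delta_1X$ must therefore vanish. This means
\begin{equation}\label{four}
\begin{split}
&(a_{li}+a_{lj}-2a_{lk})\gamma_k^{ij}+b_{li}\gamma_k^{lj}+b_{lj}\gamma_k^{li}\\
&\qquad=(a_{ki}+a_{kj}-2a_{kl})\gamma_l^{ij}+b_{ki}\gamma_l^{kj}+b_{kj}\gamma_l^{ki}.
\end{split}
\end{equation}

\begin{claim}\label{triples}
The equations $(\ref{four})$ imply that $b_{im}=0$ for all $i\neq m$, and that $a_{mi}$ does not depend
on $i\neq m$.
\end{claim}
\begin{proof}[Proof of Claim $\ref{triples}$]
Put $T_p:=\{p,p+1,p+3\}$. Since $r\geq7$, the six differences $\pm1,\pm2,\pm3$ are distinct in
$\mathbb{Z}/r$. Hence $T_p$ and $T_{p'}$ have at most one common element when $p\neq p'$.
The coefficient $\gamma_k^{ij}$ vanishes unless $\{i,j,k\}$ is one of these triples, and on $T_p$ we have
\[
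\gamma_{p+1}^{p,\,p+3}=\gamma_{p+3}^{p,\,p+1}=1,\qquad \gamma_p^{p+1,\,p+3}=0 .
\]

Let $m\notin T_p$. The only triple contained in $T_p\cup\{m\}$ is $T_p$.
Use (\ref{four}) with $l=m$ and $\{i,j,k\}=T_p$. The choices $k=p+1$ and $k=p+3$ give
$a_{m,p}+a_{m,p+3}=2a_{m,p+1}$ and $a_{m,p}+a_{m,p+1}=2a_{m,p+3}$.
Next use (\ref{four}) with $i=m$ and $\{j,k,l\}=T_p$. It reads
$b_{lm}\gamma_k^{lj}=b_{km}\gamma_l^{kj}$. Altogether we obtain
\begin{equation}\label{on a triple}
a_{m,p}=a_{m,p+1}=a_{m,p+3},\qquad b_{p,m}=0,\qquad b_{p+1,m}=b_{p+3,m}.
\end{equation}

By cyclic symmetry we may take $m=0$. Then (\ref{on a triple}) holds for $p=1,\dots,r-4$ and for
$p=r-2$. The values $p=1,\dots,r-4$ give $a_{0,1}=\dots=a_{0,r-3}=a_{0,r-1}$, and the value $p=r-2$
gives $a_{0,r-2}=a_{0,r-1}$.
We also have $b_{p,0}=0$ for all these $p$. Finally, $p=r-2$ gives $b_{r-1,0}=b_{1,0}=0$, and $p=r-4$
gives $b_{r-3,0}=b_{r-1,0}=0$.
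\end{proof}

By the claim, an element of $Z$ is determined by the symmetric matrix $\beta$ and by one number for
each index $m$. This gives the required bound.
\end{proof}

\end{document}
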